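\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conc}{\diamond}
\newcommand{\BFS}{\textsc{BFS}}
\newcommand{\FIND}{\textsc{Find}}
\newcommand{\QQ}{\textsc{Q}}

\title{A Simple Multiple Source Single Edge Fault Tolerant\\ Exact Distance Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected unweighted graph with $n$ vertices, $\sigma$ of which are sources. A query $\QQ(s,t,e)$ asks for the distance from a source $s$ to a vertex $t$ when the edge $e$ has failed. Gupta and Singh (ICALP 2018) proved that $\tilde O(\sigma^{1/2}n^{3/2})$ space\footnote{Factors polylogarithmic in $n$ are suppressed in $\tilde O(\cdot)$. Space is measured in words of $O(\log n)$ bits.} suffices to answer such queries in $\tilde O(1)$ time. We give a short, self-contained proof of their theorem. The construction is deterministic and a query takes $O(\log n)$ time.

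Apart from one BFS tree per source, the oracle is a single family of sorted linked lists in which equal suffixes are stored once. The analysis rests on one observation: if the failure of $f$ costs more than the failure of $e$, then every shortest path avoiding $e$ passes through $f$. We never have to study how two replacement paths intersect.
\end{abstract}

\section{Introduction}

When a link of a network fails, many distances can change at once, and we would like to report the new distances without searching the network again. In the \emph{fault tolerant} model we may prepare for this by preprocessing the intact graph. A data structure that then reports distances under a failure is called a fault tolerant \emph{distance oracle}.

We consider one edge failure and many sources. The input is an undirected unweighted graph $G=(V,E)$ on $n$ vertices and a set $S\subseteq V$ of $\sigma\ge1$ sources. For $s\in S$, $t\in V$ and $e\in E$, the answer to $\QQ(s,t,e)$ is the distance from $s$ to $t$ in $G-e$. For $S=V$, the oracle of Demetrescu et al.~\cite{DTCR08} has size $\tilde O(n^2)$ and constant query time. For general $S$, Bil\`o et al.~\cite{BCGLPP18} obtained size $\tilde O(\sigma^{1/2}n^{3/2})$ with query time $O(\sqrt{n\sigma})$. Gupta and Singh~\cite{GS18} brought the query time down to $\tilde O(1)$ within the same space. We give a new proof of their theorem, in the following explicit form.

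\begin{theorem}\label{thm:main}
For every undirected unweighted graph with $n$ vertices and $\sigma$ sources, there is an oracle of size $O(\sigma^{1/2}n^{3/2}\log^2 n)$ that answers every query $\QQ(s,t,e)$ exactly in $O(\log n)$ worst-case time. It can be built deterministically in polynomial time.
\end{theorem}

The proof does not use any earlier oracle or any earlier lemma about replacement paths.

\subsection{Related Work}

For $\sigma=n$, Bernstein and Karger~\cite{BK09} reduced the preprocessing time of~\cite{DTCR08} to $\tilde O(n|E|)$, and Duan and Zhang~\cite{DZ17} reduced the space to $O(n^2)$. The bound $\sigma^{1/2}n^{3/2}$ comes from the work of Parter and Peleg~\cite{PP13}. They showed that it is, up to constants, the worst-case number of edges needed by a subgraph that preserves the distances we want to query.

For $\sigma=1$, simpler arguments than that of~\cite{GS18} are known. Bil\`o, Cohen, Friedrich and Schirneck~\cite{BCFS21} gave a deterministic oracle of size $O(n^{3/2})$ with $\tilde O(1)$ query time. It does not use~\cite{DTCR08}, and it extends to vertex failures and small integer weights. Dey and Gupta~\cite{DG22} gave a divide and conquer oracle that can be built in $\tilde O(|E|\sqrt n)$ time. Keeping one copy of either oracle per source takes $\tilde O(\sigma n^{3/2})$ space, which is too much by a factor of $\sqrt\sigma$.

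Later work on multiple sources has studied computing all the answers~\cite{GJM20,HI26} and approximate oracles~\cite{DK25}. To our knowledge, \cite{GS18} contains the only previous proof that size $\tilde O(\sigma^{1/2}n^{3/2})$ and query time $\tilde O(1)$ can be achieved for all $\sigma$.

\subsection{Comparison with Previous Technique}

Gupta and Singh sample terminals and classify a query by the last terminal on the shortest path from $s$ to $t$. Failures after this terminal are tabulated. Replacement paths through it are handled by a version of~\cite{DTCR08}. The remaining replacement paths are chosen by a preference rule and split into two families. One family is searched using a heavy-light decomposition and range minimum queries. The other is counted by examining how detours intersect. With several sources, this needs a further split into good and bad paths, and an argument that charges the bad paths to the good ones.

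We need none of these steps. One formula (Lemma~\ref{lem:formula}) covers every failure on the shortest path. Different sources share their data because their lists have identical suffixes (Lemma~\ref{lem:share}). In the counting argument, we charge to differences of subtrees of the BFS tree of $t$, rather than to detours (Lemma~\ref{lem:area}). These sets are disjoint because of their position in the tree, so intersecting detours cause no trouble.

Several ingredients are borrowed, although we prove all that we use. Cutting a shortest path at powers of two is from~\cite{DTCR08}. Representing an interval by its costliest failure is the \emph{bottleneck} idea of~\cite{BK09}, and Lemma~\ref{lem:formula} is a one-sided version of it. Storing only the points where a monotone sequence of distances changes, and returning the smaller of two candidates, appears in~\cite{GS18,BCFS21}. From~\cite{GS18} we also take the plan of fixing $t$, cutting its tree into segments, and playing distinct integer lengths against the number of vertices; the last idea goes back to~\cite{PP13}. The final step of Lemma~\ref{lem:area} combines walking back along a detour, as in~\cite{GS18}, with the classical observation that a replacement path can follow the tree once it has left the subtree cut off by the failure~\cite{MMG89}. Our contribution is the sharing of suffixes, the charging to subtrees, and the short proof that they allow.

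\section{Preliminaries}

We assume that $G$ is connected and $n\ge 2$. Otherwise, we record the component of each vertex and treat the components separately. Let $\ell=\lceil\log_2 n\rceil$. Our notation is as follows.

\begin{itemize}[itemsep=2pt]
\item $xy$: the lightest path from $x$ to $y$ when the $j$-th edge of $G$ has weight $1+2^{-j}$, for $j=1,\dots,|E|$. Distinct sets of terms $2^{-j}$ have distinct sums, all less than $1$. So $xy$ is unique, and it is a shortest path of $G$. By uniqueness, $yx$ is the reverse of $xy$, and the subpath of $xy$ from $a$ to $b$ is $ab$. The weights have no other use and are not stored.

\item $|P|$, $P[a,b]$, $P\conc P'$: the number of edges of $P$, the subpath of $P$ from $a$ to $b$, and the concatenation of $P$ and $P'$.

\item \emph{before, after}: these refer to the order along $xy$ from $x$ to $y$. We write $e(u,v)$ for an edge of $xy$ with $u$ before $v$. The vertices before $e$ are those of $xu$, including $u$.

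\item $\BFS(t)$: the tree rooted at $t$ that is formed by the paths $xt$, $x\in V$.

\item \emph{replacement path for $(x,y,e)$}: any shortest path from $x$ to $y$ in $G-e$.

\item $\delta(x,y,e)$: the length of a replacement path for $(x,y,e)$ minus $|xy|$, or $\infty$ if there is no such path. We call it the \emph{cost} of $e$ on $xy$. A finite cost is a nonnegative integer, and $\delta(x,y,e)=\delta(y,x,e)$.
\end{itemize}

\section{Our Approach}\label{sec:approach}

The answer to $\QQ(s,t,e)$ is $|st|+\delta(s,t,e)$, and the cost is $0$ if $e\notin st$. So our task is to compress the sequence of costs along each path $st$. We cut this sequence at powers of two and keep only the suffix maxima of each piece.

\begin{definition}[Depth, level and peak]
An edge $e(u,v)$ of $xt$ has \emph{depth} $|ut|$ and \emph{level} $\lfloor\log_2|ut|\rfloor$. It is a \emph{peak} of $xt$ if its cost on $xt$ is strictly larger than that of every later edge of the same level. The list $L_i(x,t)$ contains the pair (depth, cost) for each peak of $xt$ of level $i$, in order along $xt$.
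\end{definition}

Depth and level depend on $t$ but not on $x$, and there are at most $\ell$ levels. For $e\in xt$, put
\[
M(x,t,e)=\max\{\delta(x,t,f) : f=e, \text{ or $f$ is after $e$ on $xt$ and has the same level}\}.
\]
The last edge that attains this maximum is a peak, and no earlier edge in the range of the maximum is one. Hence, if $e$ has depth $h$ and level $i$, then
\begin{equation}\label{eq:lookup}
M(x,t,e)\text{ is the cost in the first entry of $L_i(x,t)$ whose depth is at most $h$.}
\end{equation}

The oracle stores the lists $L_i(s,t)$ for all $s\in S$, $t\in V$ and $0\le i<\ell$. Section~\ref{sec:passes} shows that two values of $M$ determine any cost. Section~\ref{sec:multi} shows that the lists of different sources share suffixes, so that we pay for a peak only once for each $t$. Section~\ref{sec:count} counts the peaks, and Section~\ref{sec:data} assembles the data structure.

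\section{Replacement path passes through a costlier edge}\label{sec:passes}

If $\delta(x,y,f)>\delta(x,y,e)$, then a replacement path for $(x,y,e)$ exists and is shorter than every path from $x$ to $y$ that avoids $f$. So it passes through $f$. This lets us move the endpoint $x$ towards $f$ without changing the cost of $e$.

\begin{lemma}\label{lem:move}
Let $e$ be an edge of $xy$, and let $z$ be a vertex of $xy$ before $e$.
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $\delta(x,y,e)\le\delta(z,y,e)$.
\item If an edge $f$ of $zy$ before $e$ satisfies $\delta(x,y,f)>\delta(x,y,e)$, then
\[\delta(z,y,f)>\delta(z,y,e)=\delta(x,y,e).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The path $xz$ avoids $e$, so we can put it in front of any replacement path for $(z,y,e)$.

(2) Let $P$ be a replacement path for $(x,y,e)$. It passes through $f(u,v)$, and so it visits $u$. The walk $zu\conc P[u,y]$ avoids $e$ and has length at most $|zu|+|P|-|xu|=|P|-|xz|$. Thus $\delta(z,y,e)\le\delta(x,y,e)$, and equality holds by (1). Applying (1) to $f$ gives $\delta(z,y,f)\ge\delta(x,y,f)>\delta(x,y,e)$.
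\end{proof}

Moving the endpoint $t$ gives the formula that answers queries.

\begin{lemma}\label{lem:formula}
Let $e(u,v)$ be an edge of $st$ of level $i$, and let $r$ be the vertex of $ut$ with $|ur|=2^i$. Then
\[
\delta(s,t,e)=\min\{M(s,t,e),\,M(s,r,e)\}.
\]
\end{lemma}

\begin{proof}
On the path $sr$, the edge $e$ has depth $2^i$ and is the last edge of its level. So $M(s,r,e)=\delta(s,r,e)$. This is at least $\delta(s,t,e)$, by Lemma~\ref{lem:move}(1) for the reversed path $ts$ with $z=r$.

By definition, $M(s,t,e)\ge\delta(s,t,e)$, and we are done if equality holds. Otherwise, some edge $f$ after $e$ on $st$ has depth at least $2^i$ and $\delta(s,t,f)>\delta(s,t,e)$. Since $|rt|=|ut|-2^i<2^i$, the edge $f$ is not on $rt$, so it lies between $e$ and $r$. Lemma~\ref{lem:move}(2) for $ts$ with $z=r$ now gives $\delta(s,r,e)=\delta(s,t,e)$.
\end{proof}

\section{From Single Source to Multiple Sources}\label{sec:multi}

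Fix a vertex $t$ for this section and the next. Storing its lists separately for each source would be wasteful. Moving the other endpoint shows that, after a peak, a list no longer depends on where the path began.

\begin{lemma}\label{lem:share}
Let $f$ be a peak of $xt$ of level $i$, and let $z$ be a vertex of $xt$ before $f$. Then $f$ is a peak of $zt$, and the lists $L_i(x,t)$ and $L_i(z,t)$ are identical after the entry of $f$.
\end{lemma}

\begin{proof}
For each edge $e$ of level $i$ after $f$, Lemma~\ref{lem:move}(2) gives $\delta(z,t,f)>\delta(z,t,e)=\delta(x,t,e)$. The inequalities say that $f$ is a peak of $zt$. The equalities give the second claim, because the entries after $f$ are determined by the depths and costs of these edges $e$.
\end{proof}

Let $K$ be the set of edges that are a peak of $st$ for at least one $s\in S$.

\begin{corollary}\label{cor:suffix}
The lists $L_i(s,t)$, for $s\in S$ and $0\le i<\ell$, have at most $\sigma\ell+|K|$ distinct nonempty suffixes in total.
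\end{corollary}

\begin{proof}
At most $\sigma\ell$ suffixes are whole lists. Any other suffix of $L_i(s,t)$ starts right after the entry of some edge $f(u,v)\in K$. By Lemma~\ref{lem:share}, it equals the part of $L_i(u,t)$ after $f$, so it is determined by $f$.
\end{proof}

\section{Analysing peaks in $\BFS(t)$}\label{sec:count}

It remains to bound $|K|$. For an edge $e$ of $\BFS(t)$, let $V_e=\{w\in V: e\in wt\}$ be the vertex set of the subtree that $e$ cuts off from $t$. If $f$ is before $e$ on a path to $t$, then $V_f\subseteq V_e$. We first show that the cost can drop to a value $c$ only if the subtree gains at least $c/2$ vertices.

\begin{lemma}\label{lem:area}
If $f$ is before $e$ on $xt$ and $\delta(x,t,f)>\delta(x,t,e)$, then $|V_e\setminus V_f|\ge\delta(x,t,e)/2$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\draw[dashed,rounded corners] (-1.2,-0.65) rectangle (0.35,1.2);
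\draw[dashed,rounded corners] (-1.5,-0.85) rectangle (4.35,1.9);
\node at (-0.75,0.85){$V_f$};
\node at (1.0,1.55){$V_e$};
\draw[thick] (0,0)--(8,0);
\draw[blue,very thick] (0,0)--(2,0) to[out=65,in=185] (4.9,1.3);
\draw[thick] (4.9,1.3)--(6.5,0);
\node[blue] at (2.7,1.15){$P$};
\node at (6.0,0.85){$wt$};
\fill (0,0) circle (1.7pt) node[below]{$u$};
\fill (1.2,0) circle (1.7pt) node[below]{$v$};
\fill (4,0) circle (1.7pt);
\fill (5.2,0) circle (1.7pt);
\fill (8,0) circle (1.7pt) node[below]{$t$};
\fill (4.9,1.3) circle (1.7pt) node[above]{$w$};
\node[above] at (0.7,0){$f$};
\node[above] at (4.7,0){$e$};
\end{tikzpicture}
\caption{From $v$ until it reaches $w$, the path $P$ stays in $V_e\setminus V_f$.}
\label{fig:area}
\end{figure}

\begin{proof}
Write $f(u,v)$. By Lemma~\ref{lem:move}(2), we may assume that $x=u$. Let $P$ be a replacement path for $(u,t,e)$. It is a simple path from $u$ that passes through $f$, so $f$ is its first edge.

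The rest of the path, $P[v,t]$, has no vertex in $V_f$. Indeed, suppose that $a$ is such a vertex. Then $au$ is the part of $at$ before $f$, so the walk $ua\conc P[a,t]$ avoids $f$. This walk is no longer than $P$, which contradicts $\delta(u,t,f)>\delta(u,t,e)$.

Let $w$ be the first vertex of $P[v,t]$ outside $V_e$; it exists since $t\notin V_e$ (see Figure~\ref{fig:area}). Put $j=|P[v,w]|$. The $j$ vertices of $P[v,w]$ other than $w$ all lie in $V_e\setminus V_f$. The walk $P[u,w]\conc wt$ avoids $e$. As $|wt|\le j+|vt|$, its length is at most $1+2j+|vt|=|ut|+2j$. Hence $\delta(u,t,e)\le 2j\le 2|V_e\setminus V_f|$.
\end{proof}

We apply this lemma to stretches of the tree along which no new source joins.

\begin{definition}[Segment]
Let $S_e=S\cap V_e$. Among the edges of $\BFS(t)$ with $S_e\neq\emptyset$, put two edges in the same class if they have the same level and the same set $S_e$. These classes are called \emph{segments}.
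\end{definition}

Any two sets $S_e$ are nested or disjoint, so at most $2\sigma-1$ distinct nonempty sets occur. Thus the number $q$ of segments is less than $2\sigma\ell$. Every edge of $K$ belongs to a segment. The segment of $e$ lies on $st$ for each $s\in S_e$. It is a contiguous part of $st$, since the level and the set of sources both change monotonically along $st$.

\begin{lemma}\label{lem:count}
$|K|\le 2q+2\sqrt{qn}=O(\sigma\ell+\sqrt{n\sigma\ell}\,)$.
\end{lemma}

\begin{proof}
Let $C$ be a segment that meets $K$. Let $f_1,\dots,f_k$ be the edges of $C\cap K$ in order towards $t$, and put $U_C=V_{f_k}\setminus V_{f_1}$.

\emph{The set $U_C$ is large.} Let $z$ be the endpoint of $f_1$ farther from $t$. Each $f_j$ is a peak of $st$ for some $s\in S_{f_j}=S_{f_1}$, and this path visits $z$ before $f_j$. By Lemma~\ref{lem:share}, all of $f_1,\dots,f_k$ are peaks of the single path $zt$. They have the same level, so their costs on $zt$ strictly decrease, and therefore $\delta(z,t,f_j)\ge k-j$. By Lemma~\ref{lem:area},
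\[
|U_C|=\sum_{j=2}^k|V_{f_j}\setminus V_{f_{j-1}}|\ \ge\ \sum_{j=2}^k\frac{k-j}{2}=\frac{(k-1)(k-2)}{4}.
\]
It follows that $|C\cap K|=k\le 2+2\sqrt{|U_C|}$.

\emph{The sets $U_C$ are disjoint.} Let $w\in U_C$. The path $wt$ contains $f_k$. Let $g$ be its first edge with $S_g\ne\emptyset$, so that $g$ is equal to or before $f_k$. Choose $s\in S_g\subseteq S_{f_k}$. Then $st$ contains both $g$ and $C$. The edge $g$ is after $f_1$, since otherwise $w\in V_g\subseteq V_{f_1}$. As $C$ is contiguous, $g\in C$. But $g$ was defined from $w$ alone, so $w$ determines $C$.

Thus $\sum_C|U_C|\le n$, and the Cauchy--Schwarz inequality gives
\[
|K|\le\sum_C\bigl(2+2\sqrt{|U_C|}\bigr)\le 2q+2\sqrt{qn}.\qedhere
\]
\end{proof}

\section{Building the Data Structure}\label{sec:data}

The oracle consists of nodes, each with a key and at most one successor. They are of two kinds.

\begin{itemize}[itemsep=2pt]
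\item \emph{Trees.} For each $s\in S$, we store $\BFS(s)$ in an array indexed by $V$. The key of $x$ is $|sx|$, and its successor is its parent.

\item \emph{Lists.} For each $t\in V$, we create one node for each distinct nonempty suffix of the lists $L_i(s,t)$, where $s\in S$ and $0\le i<\ell$. The node holds the first entry of the suffix, with the depth as its key. Its successor is the node for the rest of the suffix, if that is nonempty. An array indexed by $(s,t,i)$ points to the node for the whole list $L_i(s,t)$.
\end{itemize}

In both cases, keys lie in $\{0,\dots,n-1\}$ and strictly decrease along a chain of successors. We need just one operation. $\FIND(a,h)$ returns the first node with key at most $h$ on the chain that starts at $a$. We call it only when such a node exists.

We implement $\FIND$ with standard jump pointers (see, e.g., \cite{BF04}): each node stores its $2^j$-th successor for $0\le j<\ell$. If the key of $a$ is at most $h$, we return $a$. Otherwise, for $j=\ell-1,\dots,0$, we move to the $2^j$-th successor of the current node if it exists and its key exceeds $h$. The nodes with key above $h$ form a prefix of the chain with at most $n\le2^\ell$ nodes, so we stop at the last of them. We return its successor. This takes $O(\log n)$ time.

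There are $\sigma n$ tree nodes. By Corollary~\ref{cor:suffix} and Lemma~\ref{lem:count}, there are $O(\sigma\ell+\sqrt{n\sigma\ell})$ list nodes for each $t$. A node takes $O(\ell)$ words, and the array of list heads takes $\sigma n\ell$ words. Since $\sigma\le\sqrt{n\sigma}$, the total size is
\[
O\bigl(n\ell\,(\sigma\ell+\sqrt{n\sigma\ell}\,)\bigr)=O(\sigma^{1/2}n^{3/2}\log^2n).
\]
The construction is deterministic and takes polynomial time. The weights that define the paths $xy$ have $O(|E|)$ bits, all costs are found by a BFS from each source in each graph $G-e$, and equal suffixes are found by sorting.

\subsection{Answering queries in $O(\log n)$ time}

Consider a query $\QQ(s,t,e)$, and name the endpoints of $e$ as $u$ and $v$ so that $|su|\le|sv|$.

\begin{enumerate}[itemsep=2pt]
\item The edge $e$ lies on $st$ exactly when, in $\BFS(s)$, the parent of $v$ is $u$ and $\FIND(t,|sv|)=v$. If this test fails, return $|st|$.

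\item Compute the depth $h=|st|-|su|$ and the level $i=\lfloor\log_2h\rfloor$ of $e$. In $\BFS(s)$, compute $r=\FIND(t,|su|+2^i)$. This is the vertex of $ut$ with $|ur|=2^i$.

\item Return $|st|$ plus the smaller of the costs held in $\FIND(L_i(s,t),h)$ and $\FIND(L_i(s,r),2^i)$.
\end{enumerate}

By \eqref{eq:lookup}, the two costs in the last step are $M(s,t,e)$ and $M(s,r,e)$. By Lemma~\ref{lem:formula}, the returned value is $|st|+\delta(s,t,e)$, which is the distance from $s$ to $t$ in $G-e$ (possibly $\infty$). A query makes at most four calls to $\FIND$, so it takes $O(\log n)$ time. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
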